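\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ee}{\varepsilon}

\begin{document}

\title{The hyperbolicity threshold for Jensen polynomials and the zeros of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N(d)$ be the least shift from which all the degree $d$ Jensen polynomials of the Riemann xi function have only real zeros. The Riemann hypothesis says that $N(d)=0$, and it is known that $N(d)\ll d^{1/2+\ee}$. We prove an exact, unconditional formula for $\limsup N(d)/\log d$ in terms of the cancellation in sums of $p^{-it}$ over primes. It transfers information in both directions between $N(d)$ and the zeros of $\zeta(s)$. For example $N(d)\ll \log d$, while $N(d)=o(\log d/\log\log d)$ would imply the Lindel\"of hypothesis and that the real parts of the zeros tend to $1/2$. We also show that a threshold of size $o(d)$, if uniform over quadratic fields, implies the Riemann hypothesis itself.
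\end{abstract}

\section{Introduction}

Write the Riemann xi function as $\xi(s)=G(s)\zeta(s)$ with $G(s):=\frac12 s(s-1)\pi^{-s/2}\Gamma(s/2)$. By the functional equation,
\[
 \Theta(z):=\xi(1/2+\sqrt z)=\sum_{m=0}^\infty \frac{\gamma(m)}{m!}z^m
\]
is entire of order $1/2$. Its coefficients $\gamma(m)$ are positive. A function with no zeros off the real line is called {\em hyperbolic}, so the Riemann hypothesis asserts that $\Theta$ is hyperbolic. The Jensen polynomials are
\[
 J^{d,n}(X):=\sum_{j=0}^d\binom dj\gamma(n+j)X^j .
\]
By work of Jensen, P\'olya and Schur, $\Theta^{(n)}$ is hyperbolic exactly when $J^{d,n}$ is hyperbolic for every $d$, and this property passes from $n$ to $n+1$. An account is given by O'Sullivan in \cite[Sect.~3]{OS21}.

Define the {\em threshold} $N(d)$ to be the least $N\ge0$ such that $J^{d,n}$ is hyperbolic for all $n\ge N$. The Riemann hypothesis holds if and only if $N(d)=0$ for all $d$. Griffin, Ono, Rolen and Zagier \cite{GORZ} proved that $N(d)$ is finite, and a bound exponential in $d$ followed in \cite{GORTTW}. The strongest bound in the literature is $N(d)\ll d^{1/2+\ee}$, due to Kim and Lee \cite{KL}, who refined a method of Chasse \cite{Cha}. Recently Holland \cite{Hol} found the distribution of the zeros of $J^{d,n}$ in a smaller range, and Ono \cite{Ono} showed that almost all zeros of $J^{d,0}$ are real.

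None of these results restricts the zeros of $\zeta(s)$. Indeed, Farmer \cite{Far} has argued that repeated differentiation washes out the information relevant to the Riemann hypothesis. This leaves two questions. What governs the size of $N(d)$? And does any bound short of $N(d)=0$ say something about $\zeta(s)$? We answer both.

For $0<x<1$, let $b(x)$ be the infimum of the numbers $b\ge0$ for which
\begin{equation}\label{bdef}
 \sum_{p\le X}p^{-it}\ll X^{1/2+b}\log t\qquad (t\ge2,\ \ 2\le X\le t^{x/2}),
\end{equation}
where $p$ runs over primes. Trivially $0\le b(x)\le1/2$. Also set
\[
 \ell(x):=\log\frac1{1-x},\qquad\qquad \kappa:=\limsup_{d\to\infty}\frac{N(d)}{\log d}.
\]

\begin{theorem}\label{main}
We have
\[
 \kappa=\frac14\,\sup_{0<x<1}\frac{x\,b(x)}{\ell(x)}.
\]
In particular, $N(d)=o(\log d)$ if and only if, for every $\ee>0$,
\[
 \sum_{p\le X}p^{-it}\ll_\ee X^{1/2+\ee}\log t\qquad(t\ge2,\ \ 2\le X\le t^{1/2-\ee}).
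\]
\end{theorem}

To express this in terms of the nontrivial zeros $\beta+i\tau$ of $\zeta(s)$, put
\[
 \delta:=\limsup_{\tau\to\infty}\,(\beta-1/2),\qquad\qquad
 \mu:=\limsup_{t\to\infty}\frac{\log|\zeta(1/2+it)|}{\log t}.
\]
The Lindel\"of hypothesis is the statement $\mu=0$.

\begin{theorem}\label{zeros}
Unconditionally,
\begin{equation}\label{z1}
 \delta-2\mu\le4\kappa\le\delta
\end{equation}
and
\begin{equation}\label{z2}
 \max(\delta,2\mu)\le4\limsup_{d\to\infty}\frac{N(d)\log\log d}{\log d}.
\end{equation}
In particular, $\kappa=\delta/4$ if the Lindel\"of hypothesis is true.
\end{theorem}

The trivial bound $\delta\le1/2$ gives $\kappa\le1/8$. The zero-free half-plane $\Re s>7/8$ of the preprint \cite{Ope}, which is not used in our proofs, gives $\kappa\le3/32$. In the other direction, we see in Sect.~\ref{seczeros} that $\kappa\le1/23$ would imply $\delta<3/8$, improving that half-plane apart from finitely many zeros. Saving slightly more than a factor $\log\log d$ would have much stronger consequences.

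\begin{cor}\label{lind}
Suppose that one of the following holds:
\begin{enumerate}
\item $N(d)=o(\log d/\log\log d)$;
\item for a single shift $n$, however large, $J^{d,n}$ is hyperbolic for all $d$;
\item for a single $n$, all the zeros of $\xi^{(n)}(s)$ are on the critical line.
\end{enumerate}
Then the Lindel\"of hypothesis is true and, for every $\ee>0$, only finitely many zeros of $\zeta(s)$ have real part greater than $1/2+\ee$.
\end{cor}

The remaining zeros can be reached by asking for uniformity in a family. For a number field $K$, define $\Theta_K$ and $J_K^{d,n}$ as above, starting from the entire completed Dedekind zeta function $\xi_K(s)$. Constant polynomials, including $0$, count as hyperbolic. Let $\mathcal F$ be the family of fields $\Q(\sqrt a,\sqrt b)$ with $a,b$ nonzero integers.

\begin{theorem}\label{fields}
The following are equivalent.
\begin{enumerate}
\item For every $K\in\mathcal F$, all non-real zeros of $\zeta_K(s)$ are on the critical line.
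\item There is a function $N^*(d)=o(d)$ such that $J_K^{d,n}$ is hyperbolic for all $K\in\mathcal F$, $d\ge1$ and $n\ge N^*(d)$.
\end{enumerate}
If (ii) holds just for the real quadratic fields, then the Riemann hypothesis is true.
\end{theorem}

We do not prove any of the hypotheses in Corollary \ref{lind} or Theorem \ref{fields}, and we do not know how to remove the term $2\mu$ from \eqref{z1}.

The idea behind Theorem \ref{main} is as follows. At height $t$, differentiating about $\frac a2\log t$ times has roughly the effect of replacing $\zeta(s)$ by $\zeta(s+a)$. Two saddle-point arguments, one inverse to the other, make this precise. They carry zero-free regions between $\Theta^{(n)}$ and the partial sums of $\zeta(s)$, and these partial sums are governed by \eqref{bdef}.

Several ingredients have a history. The weights in \eqref{Zn} are of the kind used in Conrey's work \cite{Con} on $\xi^{(n)}$, following Levinson. Lemma \ref{harm} is a form of Littlewood's argument that the Riemann hypothesis implies the Lindel\"of hypothesis. Relating the zeros of $\zeta(s)$ to sums of $p^{-it}$ and to partial sums goes back to Tur\'an \cite{Tu47,Tu48}; see also \cite{GGL}. The chains of zeros in Sect.~\ref{chains} come from work on the P\'olya--Wiman and Fourier--P\'olya conjectures \cite{CCS,KK}, and the sector argument there is that of \cite{Cha,KL}.

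\section{Preliminaries}

In Sections 2--6, $t$ is a real parameter tending to infinity and
\[
 s_0:=\frac12+it,\qquad L:=\frac12\log\frac t{2\pi},\qquad \lambda:=L+\frac{\pi i}4 .
\]
Functions of the complex variable $u$, and the quantities $n$, $d$, $X$, may depend on $t$. Results are proved for every admissible choice of these quantities, so they hold uniformly in that choice. Except in Lemma \ref{primes}(ii), $t$ may be restricted to a sequence.

\subsection{Flat functions}

Call a holomorphic function $F$, depending on $t$, {\em flat} on a domain $U$ if $\log|F|=o(L)$ uniformly on compact subsets of $U$. Equivalently $|F|=t^{o(1)}$ there. A flat function has no zeros on a given compact set once $t$ is large. On any closed disc in $U$ it has the form $ce^{Lh}$ with $|c|=1$ and $h\to0$ uniformly, and so $F'/F=o(L)$. Flatness is preserved on adding a holomorphic term of size $O(t^{-\ee})$.

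\begin{lemma}\label{harm}
Suppose that, on each compact subset of $U$, we have $F\ne0$ and $\log|F|\le O(L)$ for large $t$. If $F$ is flat on some disc in $U$ then it is flat on $U$.
\end{lemma}
\begin{proof}
The harmonic functions $L^{-1}\log|F|$ are locally uniformly bounded above and tend to $0$ on a disc. By Harnack's inequality they form a normal family. Every limit vanishes on the disc and hence on $U$.
\end{proof}

We need the following form of the saddle-point method.

\begin{lemma}\label{saddle}
As $M\to\infty$, let the holomorphic functions $g_M$, $B_M$ converge uniformly to $g$, $B$ near $0$. Suppose $g'(0)=0$ and $\Re g''(0)<0$. Then $g_M'$ has a unique zero $v_M$ near $0$, we have $v_M\to0$, and for each small fixed $r>0$
\[
 \int_{-r}^rB_M(v)e^{Mg_M(v)}\,dv=\bigl(B(0)+o(1)\bigr)\,e^{Mg_M(v_M)}\sqrt{\frac{2\pi}{-Mg''(0)}} .
\]
\end{lemma}
\begin{proof}
Hurwitz's theorem provides $v_M$. Choose $r,c>0$ so that $\Re g_M''\le-2c$ on $|v|\le2r$ for large $M$. Then $\Re(g_M(v_M+y)-g_M(v_M))\le-cy^2$ for $-r\le y\le r$. Move the path to $v_M+[-r,r]$. The two short connecting segments contribute $O(|e^{Mg_M(v_M)}|e^{-cr^2M/2})$. Now rescale $y$ by $\sqrt M$ and apply dominated convergence.
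\end{proof}

When $M=L$, a flat factor in the integrand can be absorbed into $g_M$ without changing $g$. If the integrand depends on a further point in a compact set, we obtain uniformity by applying the lemma along convergent sequences of such points.

\subsection{Partial sums and primes}

For $X-1/2$ a positive integer, the truncated Perron formula \cite[Sect.~3.12]{Tit} is
\begin{equation}\label{perron}
 \sum_{m\le X}a_m=\frac1{2\pi i}\int_{c-iH}^{c+iH}\sum_{m\ge1}\frac{a_m}{m^v}\,\frac{X^v}v\,dv
 +O\Bigl(\frac{X^c}H\sum_{m\ge1}\frac{|a_m|m^{-c}}{|\log(X/m)|}\Bigr).
\end{equation}

\begin{lemma}\label{trunc}
Let $F(u)=\sum c_mm^{-u}$ with $|c_m|\le m^{-1/6}$. Let $0\le\eta<1$, $M\ge1$, $H\ge2$, and suppose $F$ continues holomorphically to $\Re u\ge\eta$, $|\Im u|\le2H$, with $|F|\le M$ there. Then for $X\ge1$, $\Re u\ge0$ and $|\Im u|\le H$,
\[
 \sum_{m\le X}c_mm^{-u}=\mathbf 1_{\Re u>\eta}\,F(u)+O\bigl(MX^{\eta-\Re u}\log H+MX/H\bigr),
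\]
uniformly when $|\Re u-\eta|$ is bounded away from $0$ and $\infty$.
\end{lemma}
\begin{proof}
Replace $X$ by $\lfloor X\rfloor+1/2$ and use \eqref{perron} with $c=1$. The sum in the error term is $\ll1+X^{-1/6}\log X\ll1$. Then move the path to $\Re(u+v)=\eta$.
\end{proof}

Put
\[
 S_X(u):=\sum_{m\le X}m^{-s_0-u},\qquad S_\infty(u):=\zeta(s_0+u).
\]
The next lemma identifies $b(x)$ as the edge of the half-plane where these sums are flat.

\begin{lemma}\label{primes}
Fix $0<x<1$.
\begin{enumerate}
\item We have $|S_X(0)|\le X^{b(x)}t^{o(1)}$ uniformly for $1\le X\le e^{xL}$. Also $S_{e^{xL}}$ is flat on $\Re u>b(x)$.
\item Let $b\ge0$. Suppose that $S_X$ is flat on $\Re u>b$ for every choice of $X$ with $\log X\sim xL$, or that $S_\infty$ is flat there. Then $b(x)\le b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix $b(x)<b'<\eta<1$ and let $P(u):=\prod_{p\le e^{xL}}(1-p^{-s_0-u})^{-1}$. We claim that $\log P(u)=o(L)$ uniformly for $\Re u\ge\eta$, $|\Im u|\le t/2$. We may assume $\Re u\le1$. Higher prime powers contribute $O(1)$ and primes $p\le L$ contribute $O(\sqrt L)$. Since $e^{xL}\le(t+\Im u)^{x/2}$, we may use \eqref{bdef} at height $t+\Im u$ for the remaining primes. By partial summation they contribute $O(L^{1+b'-\eta})$, proving the claim.

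The Dirichlet coefficients of $P$ agree with those of $S_\infty$ up to $e^{xL}$. Apply Lemma \ref{trunc} to $P$ with $H=t/4$ and $M=t^{o(1)}$. Both assertions follow, as $\eta$ may be arbitrarily close to $b(x)$.

(ii) We may assume $b<1/2$. Fix $b<\eta<1$. Let $F(s):=\sum_{m\le X}m^{-s}$ with $X=3t^{x/2}$, or in the second case $F=\zeta$ and $X=\infty$. Since $\zeta(2)-1<2/3$, for $\Re s\ge2$ we have $-F'/F(s)=\sum a_mm^{-s}$ with $\sum|a_m|m^{-2}\ll1$. Moreover $a_m$ equals the von Mangoldt function $\Lambda(m)$ for $m\le X$. The hypothesis, applied at all heights in $[t/2,3t/2]$, gives
\[
 F(s)\ne0,\qquad F'/F(s)\ll L\qquad(\Re s\ge1/2+\eta,\ |\Im s-t|\le t/2).
\]
Let $Y\le t^{x/2}+1$ with $Y-1/2$ a positive integer. Use \eqref{perron} with $c=2$ and $H=Y^2\le t/2$. The error is $O(1)$, because $a_m=\Lambda(m)$ for $m\le2Y$. Moving the path to $\Re v=1/2+\eta$ yields
\[
 \sum_{m\le Y}\Lambda(m)m^{-it}\ll LY^{1/2+\eta}\log Y.
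\]
Removing the higher prime powers and summing by parts gives \eqref{bdef} with $b=\eta$.
\end{proof}

\section{The derivatives of $\Theta(z)$ near $-t^2$}

We work with the rescaled function
\[
 f(u):=\Theta(-t^2+2itu)/G(s_0).
\]
Real zeros of $\Theta^{(n)}$ correspond to purely imaginary zeros of $f^{(n)}$. Define
\begin{equation}\label{Zn}
 Z_{n,X}(u):=\lambda^{-n}e^{-\lambda u}\frac{d^n}{du^n}\bigl(e^{\lambda u}S_X(u)\bigr)
 =\sum_{m\le X}\Bigl(1-\frac{\log m}\lambda\Bigr)^nm^{-s_0-u},
\end{equation}
and let $Z_n$ be given by the first expression with $X=\infty$. For $y\ge0$ we have $|1-yL/\lambda|\le\max(1,y-1)\le e^{y/3}$. Hence, for $0\le n\le L$,
\begin{equation}\label{coef}
 \Bigl|1-\frac{\log m}\lambda\Bigr|^n\le m^{1/3},\qquad\text{and}\qquad|Z_n(u)-1|<\frac23\quad(\Re u\ge2).
\end{equation}

\begin{lemma}\label{model}
Let $0\le n\le L$ and put $E(u):=e^{\lambda u}Z_{n,e^L}(u)$. For bounded $u$,
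\begin{align}
 \lambda^{-n}f^{(n)}(u)&=e^{\lambda u}Z_n(u)+O\bigl(t^{-1/2}e^{L|\Re u|}\bigr)\ll t^{1/3}e^{L|\Re u|},\label{m1}\\
 \lambda^{-n}f^{(n)}(u)&=E(u)+\omega\,\overline{E(-\bar u)}+O\bigl(t^{-1/5}e^{L|\Re u|}\bigr),\label{m2}
\end{align}
where $\omega$ is independent of $u$ and $|\omega|=1$. The same holds with $f(u)$ replaced by $\xi(s_0+u)/G(s_0)$. Also, for an absolute constant $C$,
\begin{equation}\label{m3}
 |f^{(n)}(u)|\le L^ne^{CL(1+|u|)}\qquad(|u|\le4t).
\end{equation}
\end{lemma}
\begin{proof}
Stirling's formula gives
\begin{equation}\label{stir}
 G'/G(s_0+u)=\lambda+O\bigl((1+|u|)/t\bigr)\qquad(|u|\le t/2).
\end{equation}
For bounded $u$, the convexity bound and the functional equation give
\begin{equation}\label{conv}
 |\zeta(s_0+u)|\le t^{1/4+o(1)}e^{2L\max(0,-\Re u)}.
\end{equation}
For $|u|\le t/10$ we have $f(u)=\xi(s_0+\tilde u)/G(s_0)$, where $\tilde u=it(\sqrt{1+2u/(it)}-1)$ satisfies $|\tilde u|\le2|u|$ and $\tilde u=u+O(|u|^2/t)$. So for bounded $u$ the three functions
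\[
 f(u),\qquad \xi(s_0+u)/G(s_0),\qquad e^{\lambda u}\zeta(s_0+u)
\]
are at most $t^{1/4+o(1)}e^{L|\Re u|}$ in size, and they differ by $O(t^{-2/3}e^{L|\Re u|})$.

The approximate functional equation states that, for $s=\sigma+i\tau$ with $\sigma$ bounded and $\tau$ large,
\begin{equation}\label{afe}
 \zeta(s)=\sum_{m\le\sqrt{\tau/2\pi}}m^{-s}+\frac{G(1-s)}{G(s)}\sum_{m\le\sqrt{\tau/2\pi}}m^{s-1}+O(\tau^{-\sigma/2});
\end{equation}
see \cite[Ch.~4]{Tit} and \cite[Sect.~1]{OS23}. For $s=s_0+u$, changing the length of the sums to $e^L$ affects at most one term of each, and this is within the error. Multiplying by $G(s)/G(s_0)$ and using \eqref{stir} gives \eqref{m2} for $n=0$, with $\omega=\overline{G(s_0)}/G(s_0)$ and $t^{-1/4}$ in place of $t^{-1/5}$.

If a holomorphic function satisfies $|F(v)|\le Be^{L|\Re v|}$ for $|v-u|\le1$, then Cauchy's estimate with radius $n/L$ shows $F^{(n)}(u)\ll\sqrt n\,BL^ne^{L|\Re u|}$ for $1\le n\le L$. Applying this to the functions and errors above proves \eqref{m1} and \eqref{m2}.

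For \eqref{m3} it suffices, by Cauchy's estimate with radius $1$, to show $\log|f(u)|\le O(L(1+|u|))$ for $|u|\le5t$. If $|u|\le t/10$, we may assume $\Re\tilde u\ge0$ by symmetry, and use \eqref{stir} with $\zeta(s_0+\tilde u)\ll t$. Otherwise we use $\log|\xi(s)|\le O(tL)$ for $|s|\le4t$ and $|G(s_0)|\ge e^{-t}$.
\end{proof}

\section{From primes to hyperbolicity}\label{upper}

Let $a_0:=\sup_{0<x<1}x\,b(x)/\ell(x)$. Since $\ell(x)\ge x$ we have $a_0\le1/2$. In this section we fix $a$ with $a_0<a<1$, put $\eta:=(a-a_0)/3$, and prove that $4\kappa\le a$.

\subsection{Zeros at a given height}

\begin{prop}\label{forward}
Suppose $n\sim aL$. Then $Z_{n,e^L}$ is flat on $\Re u>-\eta$, and $|Z_{n,e^L}(-r)|\le e^{Lr}t^{o(1)}$ uniformly for $0\le r\le1$.
\end{prop}
\begin{proof}
As $b(x)\le a_0\ell(x)/x$ and $\ell(x)/x\to1$ when $x\to0$, we may fix $0<x_0<x_1<1$ with $b(x_0)<a_0+\eta$ and $a\ell(x_1)>3$. Let $Y:=e^{x_0L}$, and let $u$ be bounded with $\Re u\ge-\eta$. We split the sum \eqref{Zn} into three ranges.

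For $e^{x_1L}<m\le e^L$ the weights are at most $e^{-3L}$ in size, so these terms contribute $O(e^{-2L})$.

Next, Lemma \ref{primes}(i), applied on an arbitrarily fine finite grid of values of $x$, shows that
\[
 |S_{e^{xL}}(0)|\le\exp\bigl(a_0\ell(x)L+o(L)\bigr)\qquad\text{uniformly for }x_0\le x\le x_1 .
\]
For $y=xL$ in this range, $W(y):=(1-y/\lambda)^ne^{-uy}$ and its derivative are at most $\exp(-a\ell(x)L+\eta xL+o(L))$ in size. By partial summation, the terms $Y<m\le e^{x_1L}$ contribute at most $\exp(-2\eta x_0L+o(L))$.

It remains to show that $Z_{n,Y}$ is flat. By Cauchy's formula,
\begin{equation}\label{cauchy}
 Z_{n,Y}(u)=\frac{n!}{2\pi(a\lambda)^n}\int_{-\pi}^\pi\exp\bigl(a\lambda e^{i\phi}-in\phi\bigr)\,S_Y(u+ae^{i\phi})\,d\phi .
\end{equation}
The factor in front has modulus $e^{-aL+o(L)}$. Lemma \ref{primes}(i) and partial summation give $|S_Y(v)|\le Y^{\max(0,\,b(x_0)-\Re v)}t^{o(1)}$ for bounded $v$. Since $b(x_0)<a-\eta$,
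\[
 |S_Y(u+ae^{i\phi})|\le Y^{a(1-\cos\phi)}t^{o(1)}.
\]
So the integrand, multiplied by the factor in front, has size at most
\[
 \exp\bigl(-(1-x_0)a(1-\cos\phi)L+o(L)\bigr).
\]
This is a negative power of $t$ outside any fixed neighborhood of $\phi=0$. In a complex neighborhood of $0$, the factor $S_Y(u+ae^{i\phi})$ is flat by Lemma \ref{primes}(i). Lemma \ref{saddle} with $M=L$ and $g(\phi)=a(e^{i\phi}-i\phi)$ now gives $|Z_{n,Y}(u)|=t^{o(1)}$, as required.

Finally, moving from $u=0$ to $u=-r$ multiplies our upper bounds for the two tails, and for the integrand in \eqref{cauchy}, by at most $e^{Lr}$. This gives the last claim.
\end{proof}

\begin{prop}\label{local}
Suppose $n\sim aL$. Then for large $t$ we have $f^{(n)}(u)\ne0$ for all real $u$ with $0<u\le1$.
\end{prop}
\begin{proof}
Let $g:=\lambda^{-n}f^{(n)}$ and use \eqref{m2}. By Proposition \ref{forward}, $|E(u)|=e^{Lu}t^{o(1)}$ and $|E(-u)|\le t^{o(1)}$. This settles the range $u\ge\eta/2$.

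On the disc $|v|\le\eta/2$, flatness gives $E'/E(v)=L(1+o(1))$. Hence $|E(-u)|\le e^{-Lu}|E(u)|$ for $0<u\le\eta/2$, and
\[
 e^{-Lu}|g(u)|\ge(1-e^{-Lu})\,t^{o(1)}-O(t^{-1/5}).
\]
This is positive when $u\ge t^{-1/10}$.

Lastly suppose $g(u)=0$ with $0<u<t^{-1/10}$. Since $\Theta$ is real on the real line, $g(-u)=0$ too, and $g(v)=(v^2-u^2)h(v)$ with $h$ entire. On $|v|=1/L$ we have $|g|\le t^{o(1)}$, and so $|h|\le t^{o(1)}$. Therefore $|g(0)|$ and $|g'(0)|$ are at most $t^{-1/5+o(1)}$. On the other hand, \eqref{m2} and its derivative give
\[
 g(0)+g'(0)/L=(2+o(1))E(0)+O(t^{-1/5}),
\]
which has modulus $t^{o(1)}$. This is a contradiction.
\end{proof}

\subsection{Chains of zeros}\label{chains}

\begin{prop}\label{sector}
For all large $n$, every zero $z$ of $\Theta^{(n)}$ satisfies $|\Im z|\le2e^{-2n/a}|z|$.
\end{prop}
\begin{proof}
Each $\Theta^{(k)}$ has genus $0$, so its logarithmic derivative is the sum of $1/(z-z')$ over its zeros $z'$. Let $\Im z>0$. A real zero contributes negatively to the imaginary part of this sum, and so does a pair $z',\bar z'$ unless $|z-\Re z'|\le|\Im z'|$. This gives Jensen's theorem that every non-real zero of $\Theta^{(k+1)}$ lies in such a disc.

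Let $z_n$ be a zero of $\Theta^{(n)}$ in the upper half-plane. Working backwards, we find zeros $z_k=\alpha_k+iy_k$ of $\Theta^{(k)}$ for $0\le k\le n$, with $y_k>0$ and $(\alpha_{k+1}-\alpha_k)^2\le y_k^2-y_{k+1}^2$. Here $z_0=(\beta-1/2+i\tau)^2$ for a zero $\beta+i\tau$ of $\zeta$ with $\beta>1/2$ and $\tau>0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{chain}
 0<y_k\le y_0\le\tau,\qquad|\alpha_k+\tau^2|\le\sqrt k\,\tau+1/4 .
\end{equation}

Suppose $n\ge k:=\lfloor\frac a2\log\tau\rfloor$ and $\tau$ is large. Then \eqref{chain} shows $z_k=-t^2+2itu$ with $t\sim\tau$, $0<u\le1$ and $k\sim aL$. This contradicts Proposition \ref{local}. So there is a constant $\tau_0$, depending only on $a$, such that either $\tau\le\tau_0$ or $\tau>e^{2n/a}$.

In the first case $z_n\ll\sqrt n$. However, $\gamma(m+1)/\gamma(m)\ll(\log m)^2/m$ by \cite[Thm.~1.4 and Sect.~8]{OS21}. Hence
\[
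 \Bigl|\frac{\Theta^{(n)}(z_n)}{\gamma(n)}-1\Bigr|\le\exp\Bigl(O\Bigl(\frac{|z_n|\log^2n}n\Bigr)\Bigr)-1<1
\]
for large $n$, which is impossible. In the second case \eqref{chain} gives $|\alpha_n|\ge\tau^2/2$, and so $y_n/|z_n|\le2/\tau<2e^{-2n/a}$.
\end{proof}

Obreschkoff's theorem \cite{Obr}, in the form of \cite[Corollary to Thm.~3]{KL}, is the following. If the zeros of a real polynomial $P$ all satisfy $|\Im z|\le\theta|z|$, then $\sum_j\binom djP^{(j)}(0)X^j$ is hyperbolic for $d\le\theta^{-2}$. Apply this to real partial products of $\Theta^{(n)}$ and pass to the limit. We find that $J^{d,n}$ is hyperbolic for $n$ large and $d\le e^{4n/a}/4$. Thus $N(d)\le\frac a4\log d+O(1)$, and letting $a\to a_0$ gives
\begin{equation}\label{up}
 4\kappa\le a_0\le1/2 .
\end{equation}

\section{From hyperbolicity to primes}\label{lower}

We now reverse the argument, starting from a single hyperbolic Jensen polynomial.

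\begin{lemma}\label{jflat}
Fix $0<\ee<1$. Suppose $0\le n\le L$ and that $J^{d,n}$ is hyperbolic for some $d\ge t^{2+\ee}$. Then $Z_n$ is flat on $\Re u>0$.
\end{lemma}
\begin{proof}
Comparing Taylor coefficients shows that
\begin{equation}\label{kernel}
 J^{d,n}(z/d)=\int_{-\pi}^\pi\mathcal K_d(\phi)\,\Theta^{(n)}(ze^{i\phi})\,d\phi
 \qquad\text{for}\qquad\mathcal K_d(\phi):=\frac{d!}{2\pi d^d}\,e^{d(e^{i\phi}-i\phi)}.
\end{equation}
The kernel has integral $1$ and satisfies $\mathcal K_d(\phi)\ll\sqrt d\,e^{-d\phi^2/5}$. With $z=-t^2+2itu$, put
\[
 A(u):=\lambda^{-n}e^{-\lambda u}f^{(n)}(u),\qquad
 B(u):=\lambda^{-n}e^{-\lambda u}\,\frac{(2it)^nJ^{d,n}(z/d)}{G(s_0)} .
\]
Let $u$ lie in a compact subset of $\Re u>0$. Then \eqref{kernel} becomes
\[
 B(u)-A(u)=\int_{-\pi}^\pi\mathcal K_d(\phi)\bigl(e^{\lambda v}A(u+v)-A(u)\bigr)\,d\phi,
 \qquad v:=\frac{z(e^{i\phi}-1)}{2it},
\]
and $|v|\le t|\phi|$. Set $\phi_0:=t^{-1-\ee/4}$. For $|\phi|>\phi_0$, the bound \eqref{m3} shows that the bracket is at most $\exp(O(L)+d\phi^2/10)$ in size. As $d\phi_0^2\ge t^{\ee/2}$, this range contributes $O(1/t)$. For $|\phi|\le\phi_0$ we have $|v|\le t^{-\ee/4}$, and we apply the Schwarz lemma to the bracket on the disc $|v|\le1/L$. Altogether
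\begin{equation}\label{AB}
 B(u)-A(u)\ll t^{-\ee/5}\max_{|v|\le1/L}|A(u+v)|+t^{-1}.
\end{equation}

By \eqref{m1}, $A=Z_n+O(t^{-1/2})\ll t^{1/3}$. So $B\ll t^{1/3}$, and by \eqref{coef} also $|B-1|\le3/4$ near $u=3$. Hyperbolicity means that $B$ has no zeros with $\Re u>0$. Lemma \ref{harm} now shows that $B$ is flat on this half-plane.

Let $c$ be the infimum of the $c'\ge0$ such that $A\ll t^{c'}$ on every compact subset of the half-plane. Then $c\le1/3$, and \eqref{AB} gives $c\le\max(0,c-\ee/5)$. Hence $c=0$. Using \eqref{AB} again, $Z_n=B+O(t^{-\ee/6})$ is flat.
\end{proof}

\begin{lemma}\label{jtrunc}
Assume the hypotheses of Lemma \ref{jflat} with $n\le9L/10$. Then $|Z_{n,X}(0)|\le t^{o(1)}$ uniformly for $1\le X\le e^L$. If $\log X\sim xL$ with $0<x<1$, then $Z_{n,X}$ is flat on $\Re u>0$.
\end{lemma}
\begin{proof}
We first extend the upper bound for $Z_n$ to a long vertical range. Let $|t'-t|\le2t^{2/3}$, and let $\lambda'=\lambda+O(t^{-1/3})$ and $\tilde Z_n$ be formed at height $t'$. For $n\ge1$,
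\[
 \tilde Z_n(u)=\frac{n!}{2\pi i\,(\lambda')^n}\oint_{|v|=n/L}e^{\lambda'v}\,\zeta(1/2+it'+u+v)\,\frac{dv}{v^{n+1}} .
\]
Replacing $\lambda'$ by $\lambda$ turns the right side into $Z_n(u+i(t'-t))$, and introduces a factor $1+O(t^{-1/3})$ under the integral sign. For $0\le u\le1$, estimating the right side trivially with \eqref{conv} gives $t^{1/4+o(1)}$. Hence
\[
 Z_n(u+i(t'-t))=\tilde Z_n(u)+O(t^{-1/13}),
\]
and this is trivially true for $n=0$.

Lemma \ref{jflat} applies at height $t'$ with $\ee/2$ in place of $\ee$. Together with \eqref{coef}, this shows that for each fixed $0<\eta<1$ we have $|Z_n(u)|\le t^{o(1)}$ on $\Re u\ge\eta$, $|\Im u|\le2t^{2/3}$. By \eqref{coef}, Lemma \ref{trunc} applies to $Z_n$ with $H=t^{2/3}$. Since $X/H\le t^{-1/6}$ and $\eta$ is arbitrarily small, both claims follow.
\end{proof}

The next step removes the weights in \eqref{Zn}. It is inverse to Proposition \ref{forward}.

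\begin{prop}\label{backward}
Assume the hypotheses of Lemma \ref{jflat} with $n\sim aL$ and $0<a<9/10$. If $\log X\sim xL$ with $0<x<1$, then $S_X$ is flat on $\Re u>a\ell(x)/x$.
\end{prop}
\begin{proof}
Since $\Re(\lambda-\log m)>0$ for $m\le X$, termwise integration gives
\begin{equation}\label{inverse}
 S_X(u)=\frac{\lambda^n}{(n-1)!}\int_0^\infty v^{n-1}e^{-\lambda v}Z_{n,X}(u-v)\,dv .
\end{equation}
Let $u$ lie in a compact subset of $\Re u>a\ell(x)/x$. By Lemma \ref{jtrunc} and partial summation,
\[
 |Z_{n,X}(u-v)|\le(1+v)\,X^{\max(0,\,v-\Re u)}\,t^{o(1)}\qquad(v>0).
\]
As $x<1$, the ranges $v<1/V$ and $v>V$ contribute $O(1/t)$ to \eqref{inverse} when $V$ is a large constant. For $1/V\le v\le V$ the integrand, multiplied by the factor in front, has size at most
\begin{equation}\label{expo}
 \exp\Bigl(L\bigl[\psi(v)+x\max(0,v-\Re u)\bigr]+o(L)\Bigr),\qquad\psi(v):=a\log\frac va+a-v .
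\end{equation}
Now $\psi(v)<0$ for $v\ne a$. Also the maximum of $\psi(v)+xv$ is $a\ell(x)$, attained at $v=a/(1-x)$, and this is less than $x\Re u$. So \eqref{expo} is a negative power of $t$ outside any fixed neighborhood of $v=a$.

Since $\Re u>a$, Lemma \ref{jtrunc} shows that $Z_{n,X}(u-v)$ is flat in a complex neighborhood of $v=a$. We have $\psi(a)=\psi'(a)=0$ and $\psi''(a)<0$, so Lemma \ref{saddle} gives $|S_X(u)|=t^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{up} it remains to show $a_0\le4\kappa$. Take any $a$ with $4\kappa<a<9/10$, and $0<\ee<1$ with $(4+2\ee)\kappa<a$. For all large $t$, the integers $d=\lceil t^{2+\ee}\rceil$ and $n=\lfloor aL\rfloor$ satisfy $n\ge N(d)$. Proposition \ref{backward} and Lemma \ref{primes}(ii) then give $b(x)\le a\ell(x)/x$ for every $0<x<1$. Thus $a_0\le a$, as required. The last statement of the theorem says that $\kappa=0$ exactly when $b(x)=0$ for all $x$.
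\end{proof}

\section{The zeros of $\zeta(s)$}\label{seczeros}

\begin{lemma}\label{bdelta}
For $0<x<1$ we have $b(x)\le\delta\le\max\bigl(b(x),2\mu/x\bigr)$.
\end{lemma}
\begin{proof}
By Lemma \ref{harm}, $S_\infty$ is flat on $\Re u>\delta$. So $b(x)\le\delta$ by Lemma \ref{primes}(ii). Next, Lemma \ref{trunc} with $\eta=0$, $H=t/4$ and $M=t^{\mu+o(1)}$ gives
\[
 |S_\infty(u)-S_{e^{xL}}(u)|\le t^{\mu+o(1)}\bigl(t^{-x\Re u/2}+t^{-1/2}\bigr)
\]
on compact subsets of $\Re u>0$. As $\mu\le1/4$, this is a negative power of $t$ when $\Re u>2\mu/x$. With Lemma \ref{primes}(i), we see that $S_\infty$ is flat on $\Re u>\max(b(x),2\mu/x)$. The second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}]
We have $1-x\le x/\ell(x)\le1$. So Theorem \ref{main} and Lemma \ref{bdelta} give $4\kappa\le\delta$. If $\delta>2\mu$, they also give $b(x)=\delta$ and
\begin{equation}\label{sharper}
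 4\kappa\ge\delta\,\frac x{\ell(x)}\ge\delta(1-x)\qquad\text{for}\qquad\frac{2\mu}\delta<x<1 .
\end{equation}
Letting $x\to2\mu/\delta$ completes the proof of \eqref{z1}.

Let $\kappa'$ be the limit superior in \eqref{z2}, which we may assume is finite. Then $\kappa=0$, so $\delta\le2\mu$ by \eqref{z1}, and it suffices to show $\mu\le2\kappa'$. Take $d=\lceil t^{2+\ee}\rceil$ and $n=N(d)=o(L)$. Lemma \ref{jtrunc} gives $|Z_{n,X}(0)|\le t^{o(1)}$ for all $X\le e^L$. We remove the weights by partial summation with $W(y):=(1-y/\lambda)^{-n}$. For real $y$ we have $|\lambda-y|\ge\pi/4$, so $|W(y)|\le(\log t)^n$ and $|W'(y)|\le2n(\log t)^n$. Therefore, by \eqref{afe},
\begin{equation}\label{size}
 |\zeta(1/2+it)|\le2|S_{e^L}(0)|+O(1)\le(\log t)^n\,t^{o(1)} .
\end{equation}
Since $(\log t)^n\le t^{(2+\ee)\kappa'+o(1)}$ and $\ee$ is arbitrary, $\mu\le2\kappa'$.
\end{proof}

Bourgain \cite{Bou} proved $\mu\le13/84$. If $\delta\ge3/8$, we may therefore let $x$ decrease to $52/63$ in \eqref{sharper}, obtaining $\kappa\ge13/(168\log(63/11))>1/23$. This justifies the remark after Theorem \ref{zeros}.

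\begin{proof}[Proof of Corollary \ref{lind}]
Under (i), \eqref{z2} gives $\delta=\mu=0$. Under (ii), $N(d)$ is bounded and so (i) holds.

Assume (iii) for $n=n_0$. It then holds for all $n\ge n_0$, since the Laguerre--P\'olya class is closed under differentiation. For $n_0\le n\le L$, the function $\lambda^{-n}e^{-\lambda u}\xi^{(n)}(s_0+u)/G(s_0)$ has no zeros with $\Re u>0$. By Lemma \ref{model} it equals $Z_n(u)+O(t^{-1/2})\ll t^{1/3}$ on compact subsets of this half-plane. So $Z_n$ is flat there by \eqref{coef} and Lemma \ref{harm}. This is the conclusion of Lemma \ref{jflat}, which is the only consequence of hyperbolicity used in Lemma \ref{jtrunc} and Proposition \ref{backward}. Taking $a$ arbitrarily small gives $b(x)=0$ for all $x$, and \eqref{size} with $n=n_0$ gives $\mu=0$. Then $\delta=0$ by Lemma \ref{bdelta}.
\end{proof}

\section{Jensen polynomials for Dedekind zeta functions}

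We show that a zero of $\zeta_k$ off the critical line survives many differentiations of $\Theta_K$, when $K$ is a suitable extension of $k$ with large discriminant. We use Heath-Brown's density estimate \cite[Thm.~3]{HB}: for fixed $1/2<\sigma<1$ and $T$, the $L$-functions of the real primitive characters of conductor at most $Q$ have in total $O(Q^{3(1-\sigma)/(2-\sigma)+\ee})$ zeros with $\Re s\ge\sigma$, $|\Im s|\le T$. For small $\ee$ this exponent is less than $1$.

\begin{proof}[Proof of Theorem \ref{fields}]
If (i) holds then each $\Theta_K$ is a hyperbolic real entire function of order $1/2$. So (ii) holds with $N^*=0$, as in \cite[Sect.~3]{OS21}.

Assume (ii), with $N^*$ taking nonnegative integer values. Each $\zeta_K$ with $K\in\mathcal F$ is a product of $\zeta$ and quadratic Dirichlet $L$-functions. So it suffices to show that $\Theta_k$ is hyperbolic when $k$ is $\Q$ or a quadratic field. Suppose instead that $\Theta_k(z_0)=0$ with $z_0$ not real.

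Let $K=k(\sqrt p)$ for a large prime $p\equiv1\bmod4$. When $k=\Q$ this is a real quadratic field, so the argument will also prove the last sentence of the theorem. Put $R:=\frac12\log|\operatorname{disc}K|$. The quotient $\zeta_K/\zeta_k$ is a product of one or two $L$-functions of real primitive characters with conductors of order $p$. By the density estimate, we may let $p\to\infty$ along a sequence for which this quotient has no zeros in a fixed half-strip containing $1/2+\sqrt{z_0}$ in its interior. By Lemma \ref{harm}, with $R$ in the role of $L$, the quotient is flat there. Hence, on a disc about $z_0$,
\begin{equation}\label{ThK}
 c_K\Theta_K(z)=\Theta_k(z)\,e^{Rh_K(z)}\qquad\text{with}\qquad h_K(z)\to\sqrt z
\end{equation}
uniformly, where $h_K$ is holomorphic and $c_K$ is a constant of modulus $e^{-R/2}$. Trivial bounds for the $L$-functions in $\Re s\ge1/2$ also give $|c_K\Theta_K(z)|\le e^{O(R)}$ on bounded sets.

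Since $N^*(d)=o(d)$, we may choose $d$ with $d/R\to\infty$ so slowly that $N^*(d)=o(R)$. Put $n:=N^*(d)+\lfloor\sqrt R\rfloor$ and $m:=d+n$. Then $n\to\infty$, $n/R\to0$ and $R/m\to0$. Let
\[
 q(z):=c_KJ_K^{m,0}(z/m).
\]
Its $n$th derivative is a nonzero constant times $J_K^{d,n}(z/m)$, and so is hyperbolic by (ii).

We first estimate $q$ near $z_0$, using \eqref{kernel} for $\Theta_K$. For small fixed $r$, the range $|\phi|>r$ contributes $O(e^{-cm})$ with $c>0$. For $|\phi|\le r$ we insert \eqref{ThK} and apply Lemma \ref{saddle} with
\[
 M=m,\qquad B_M(\phi)=\Theta_k(ze^{i\phi}),\qquad g_M(\phi)=e^{i\phi}-1-i\phi+\frac Rm\,h_K(ze^{i\phi}).
\]
The critical point of $g_M$ is $O(R/m)$ and holomorphic in $z$. Write the value of $mg_M$ there as $R\tilde h_K(z)$, so that $\tilde h_K=h_K+O(R/m)$. Uniformly on a smaller disc we obtain
\[
 q(z)=\bigl(\Theta_k(z)+o(1)\bigr)\,q_0(z),\qquad q_0(z):=e^{R\tilde h_K(z)},\qquad\tilde h_K(z)\to\sqrt z .
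\]

Next we differentiate. With $\varrho:=2n\sqrt z/R\to0$, Cauchy's formula gives
\[
 \frac{q^{(n)}(z)}{q_0(z)}=\frac{n!}{2\pi\varrho^n}\int_{-\pi}^\pi\frac q{q_0}(z+\varrho e^{i\phi})\,e^{ng_n(\phi)}\,d\phi,
 \qquad g_n(\phi):=\frac Rn\bigl(\tilde h_K(z+\varrho e^{i\phi})-\tilde h_K(z)\bigr)-i\phi .
\]
Here $g_n(\phi)\to e^{i\phi}-i\phi$ uniformly in a complex neighborhood of $[-\pi,\pi]$. So the range $|\phi|>r$ is again negligible, and Lemma \ref{saddle} applies with $M=n$. The same formula holds for $q_0^{(n)}$ with $1$ in place of $q/q_0$. Comparing the two, we find that on a disc about $z_0$ the function $q_0^{(n)}$ has no zeros and
\[
 q^{(n)}(z)/q_0^{(n)}(z)\to\Theta_k(z)
\]
uniformly. By Hurwitz's theorem, for large $p$ in our sequence the nonzero polynomial $q^{(n)}$ has a non-real zero near $z_0$. This contradiction completes the proof.
\end{proof}

\end{document}
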